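\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsthm,amssymb,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Op}[2]{\mathbf{O}_{#1}(#2)}
\newcommand{\Cen}[2]{\mathbf{C}_{#1}(#2)}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\nrm}{\trianglelefteq}

\title[Sharp bounds for $p$-regular classes]{Sharp bounds for the number of $p$-regular conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
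\maketitle

\vspace{-7pt}
\begin{quote}
\footnotesize
\textsc{Abstract.} Let $d_{p'}(G)$ be the number of $p$-regular classes of a finite group $G$ divided by $|G|_{p'}$. For every prime $p$ and every $n$, we determine the maximum of $d_{p'}(G)$ over all finite groups with $|G:\Op{p}{G}|_p=p^n$. This extends the $p$-solvability criterion of Schroeder to the whole range of the invariant. For odd $p$, we determine $\mathbf{O}^{p'}(G/\Op{p}{G})$ when $d_{p'}(G)>1/(p-1)$. For $p=2$, we lower Schroeder's bound on the $2$-length from $4$ to the optimal value $2$, and we find the exact threshold at which this bound holds.
\end{quote}
\vspace{15pt}

\section{Introduction}\label{sec:intro}

All groups in this paper are finite. If $k(G)$ denotes the class number of $G$, then $d(G)=k(G)/|G|$ is the commuting probability of $G$. Two kinds of theorems are known about it. Those of the first kind give thresholds, such as Gustafson's result \cite{Gu} that $d(G)\le 5/8$ for nonabelian $G$. Those of the second kind apply however small $d(G)$ may be. For instance, P.~M.~Neumann \cite{Ne} showed that $G$ has a normal subgroup whose index and whose derived subgroup have size bounded in terms of $d(G)$, and Guralnick and Robinson \cite{GR} showed that
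\begin{equation}\label{eq:GR}
d(G)\le |G:\mathbf{F}(G)|^{-1/2}.
\end{equation}

For a set of primes $\pi$, write $k_\pi(G)$ for the number of classes of $\pi$-elements and put $d_\pi(G)=k_\pi(G)/|G|_\pi$. Thresholds for this local invariant that force the existence of abelian or nilpotent Hall $\pi$-subgroups appear in \cite{HM,HMM,TV}. The case $\pi=p'$, in which $k_{p'}(G)$ counts the irreducible $p$-Brauer characters, was studied by Schroeder \cite{S}. He proved the following statements.
\begin{itemize}[nosep]
\item If $p$ is odd and $d_{p'}(G)>1/(p-1)$, then $G$ is $p$-solvable of $p$-length at most $2$.
\item If $d_{2'}(G)>4/15$, then $G$ is solvable of $2$-length at most $4$.
\item If $d_{p'}(G)>2/(p+1)$, then $G$ has a normal Sylow $p$-subgroup.
\item If $G$ is $p$-solvable of $p$-length $k$, then $d_{p'}(G)\le (2/(p+1))^{k-1}$.
\end{itemize}
Later work has considered versions of the invariant weighted by character degrees \cite{STV} and a refinement of it to a class function \cite{S2}. As far as we know, the bounds above have not been improved.

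We prove an exact theorem of the second kind for $d_{p'}(G)$. To state it, we describe the extremal groups. Let $p$ be odd. For $i\ge1$, let $q_i$ be the least prime power congruent to $1$ modulo $p^i$, and let $\Gamma_i$ be the Frobenius group $\F_{q_i}\rtimes C_{p^i}$. Set
\[
\delta_i=d_{p'}(\Gamma_i)=\frac{q_i+p^i-1}{p^iq_i},\qquad
\mu_p(a)=\max_{i_1+\dots+i_t=a}\delta_{i_1}\cdots\delta_{i_t},\qquad \beta_p=\frac1{p-1},
\]
where the maximum is over the partitions of $a$, and $\mu_p(0)=1$. For $p=2$, set
\[
\mu_2(3j+i)=3^{-j}(2/3)^i\quad (j\ge0,\ 0\le i\le 2),\qquad \beta_2=2/3 .
\]
We will see that $\mu_p(a)\le(2/(p+1))^a$ for odd $p$, with equality if $p$ is a Mersenne prime.

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $G$ be a finite group, let $p$ be a prime, and let $R$ be the largest normal $p$-solvable subgroup of $G$. Write $|R:\Op{p}{G}|_p=p^a$ and $|G:R|_p=p^b$. Then
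\[
d_{p'}(G)\le \mu_p(a)\,\beta_p^{\,b}.
\]
Moreover, the maximum of $d_{p'}(G)$ over all finite groups with $|G:\Op{p}{G}|_p=p^n$ is exactly $\max_{a+b=n}\mu_p(a)\beta_p^{\,b}$. For $p\le3$, this number is $\mu_p(n)$.
\end{theorem}

For $p\ge5$, the bound is attained for every pair $(a,b)$ by a group of the form $\Gamma_{i_1}\times\dots\times\Gamma_{i_t}\times\PSL_2(p)^b$. For $p=3$ and $p=2$, the value $\mu_p(n)$ is attained by $A_4^n$ and by $S_3^i\times(S_3\wr C_2)^j$, where $n=3j+i$. We do not determine the maximum for a prescribed pair $(a,b)$ with $b>0$ when $p\le 3$. Schroeder's criteria for $p$-solvability ($p$ odd) and for a normal Sylow subgroup follow from the cases $b\ge1$ and $a+b\ge1$.

Next we sharpen the two structure theorems of \cite{S}. Schroeder asked there about the groups with $1/(p-1)<d_{p'}(G)\le 2/(p+1)$. Part (1) below describes the normal closure of a Sylow $p$-subgroup in such a group, modulo $\Op{p}{G}$.

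\begin{theorem}\label{thm:odd}
Let $G$ be a finite group and let $p$ be an odd prime.
\begin{enumerate}[nosep,label=\textup{(\arabic*)}]
\item If $d_{p'}(G)>1/(p-1)$, then $\mathbf{O}^{p'}(G/\Op{p}{G})$ is trivial or is a Frobenius group $V\rtimes C_p$, where $V$ is an elementary abelian minimal normal subgroup of order less than $(p-1)^2$. Every such Frobenius group occurs.
\item There is a group of $p$-length $2$ with $d_{p'}(G)>1/(p-1)$ if and only if $q_1<(p-1)^2$.
\item If $d_{3'}(G)>1/5$, then $G$ is solvable.
\end{enumerate}
\end{theorem}

The existence assertions in (1) and (2) go back to the examples in \cite{S}. Part (3) replaces the threshold $1/2$ of \cite{S} by the optimal one, as $d_{3'}(A_5)=1/5$.

\begin{theorem}\label{thm:even}
If $G$ is solvable and $d_{2'}(G)>4/27$, then $G$ has $2$-length at most $2$. In particular, every finite group with $d_{2'}(G)>4/15$ has $2$-length at most $2$.
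\end{theorem}

Neither number in the first sentence can be improved. The group $S_4$ has $2$-length $2$ and $d_{2'}(S_4)=2/3$. The group $\mathrm{AGL}_2(3)$ has four classes of elements of odd order, so $C_2\wr \mathrm{AGL}_2(3)$, formed with the action on nine points, has $2$-length $3$ and $d_{2'}=4/27$.

Finally, Theorem \ref{thm:main} yields a modular form of the theorems of Neumann and Guralnick--Robinson, with constants independent of $p$. It also turns the exponential bound of \cite{S} in terms of the $p$-length into a doubly exponential one.

\begin{theorem}\label{thm:range}
Let $G$ be a finite group and $p$ a prime. Put $H=G/\Op{p}{G}$ and $d=d_{p'}(G)$.
\begin{enumerate}[nosep,label=\textup{(\arabic*)}]
\item We have $|H|_p\le d^{-2}$, \ $d^3\le d(H)\le d$, and $|H:\mathbf{F}(H)|\le d^{-6}$.
\item If $G$ is $p$-solvable of $p$-length $k\ge2$, then $d\le\mu_p(2^{k-2}+k-2)$.
\end{enumerate}
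\end{theorem}

Doubly exponential decay is the right order in (2), although we do not claim that the base $2$ is optimal. Indeed, take a prime $r\ne p$, and let $G_1=C_p$ and $G_{k+1}=C_p\wr(C_r\wr G_k)$ as permutation groups. Then $G_k$ has $p$-length $k$ and degree at most $(pr)^k$, so $d_{p'}(G_k)\ge 1/((pr)^k)!$.

The paper is arranged as follows. Section \ref{sec:prop} contains basic facts and our main tool, an orbit bound for arbitrary $p$-subgroups of wreath products. Section \ref{sec:solv} treats $p$-solvable groups without using the classification of finite simple groups. Section \ref{sec:simple} treats almost simple groups and depends on the classification. The four theorems are proved in Section \ref{sec:main}, and numerical data are collected in Section \ref{sec:calc}.

\section{Properties of \texorpdfstring{$d_{p'}(G)$}{dp'(G)} and orbit counting}\label{sec:prop}

Fix a prime $p$. We write $\ell(A)=\log_p|A|_p$ for a group $A$, and $o(A,X)$ for the number of orbits of $A$ on a finite set $X$. The set of $p$-regular classes of $A$ is $\Cl_{p'}(A)$.

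\begin{lemma}\label{lem:basic}
Let $N\nrm G$ and $H\le G$.
\begin{enumerate}[nosep,label=\textup{(\arabic*)}]
\item $d(G)\le d_{p'}(G)\le 1$ and $d_{p'}(G)\le d_{p'}(N)\,d_{p'}(G/N)$.
\item $d_{p'}(G)=d_{p'}(G/\Op{p}{G})$.
\item If $p\nmid|G:H|$, then $d_{p'}(G)\le d_{p'}(H)$.
\item If $G/N$ is a $p$-group, then $k_{p'}(G)=o(G/N,\Cl_{p'}(N))$.
\end{enumerate}
\end{lemma}

\begin{proof}
These facts are known. For (1), see \cite[Lemma 2.1]{S} and the sources given there. Part (2) holds because $\Op{p}{G}$ acts trivially on simple modules in characteristic $p$, and (4) is clear. For (3), work over an algebraically closed field of characteristic $p$. Every simple $G$-module $V$ is a quotient of $U^G$ for some simple $H$-submodule $U$ of $V$. As $\dim V\ge\dim U$, a given $U$ serves for at most $|G:H|$ isomorphism types $V$. So $k_{p'}(G)\le|G:H|\,k_{p'}(H)$.
\end{proof}

Call a function $\mu:\mathbb{Z}_{\ge0}\to(0,1]$ \emph{admissible} if it is nonincreasing, $\mu(0)=1$, and $\mu(i)\mu(j)\le\mu(i+j)$ for all $i,j$. The functions $i\mapsto\beta_p^{\,i}$ and $\mu_2$ are admissible. For odd $p$, the inequality $q_i\ge p^i+1$ gives
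\begin{equation}\label{eq:delta}
p^{-i}<\delta_i\le\frac{2}{p^i+1}\le\Big(\frac2{p+1}\Big)^i .
\end{equation}
Hence $1>\delta_1>\delta_2>\cdots$, and $\mu_p$ is admissible. It also follows that $\mu_p(a)\le(2/(p+1))^a$, with equality when $q_1=p+1$.

Let $\mu$ be admissible, let $A$ act on $X$, not necessarily faithfully, and let $c>0$. We say that $(A,X,c)$ is \emph{$\mu$-bounded} if
\[
o(B,X)\le c\,\mu(\ell(B))\quad\text{for every $p$-subgroup $B$ of $A$.}
\]
This condition depends only on a Sylow $p$-subgroup of $A$.

\begin{lemma}\label{lem:prod}
If $(A_1,X_1,c_1)$ and $(A_2,X_2,c_2)$ are $\mu$-bounded, then so is $(A_1\times A_2,X_1\times X_2,c_1c_2)$.
\end{lemma}

\begin{proof}
Let $B$ be a $p$-subgroup of $A_1\times A_2$, with image $B_1$ in $A_1$, and let $K=B\cap A_2$. Then $o(B,X_1\times X_2)\le o(B_1,X_1)\,o(K,X_2)$ and $\ell(B)=\ell(B_1)+\ell(K)$.
\end{proof}

For $T\le S_n$, put $Z_T(x)=|T|^{-1}\sum_{\sigma\in T}x^{\mathrm{cyc}(\sigma)-n}$, where $\mathrm{cyc}(\sigma)$ is the number of cycles of $\sigma$, including fixed points. This is a nonincreasing function of $x>0$, and it does not change if fixed points are added. As in P\'olya's enumeration theorem, $Z_T(|E|)=o(T,E^n)/|E|^n$ for a finite set $E$.

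\begin{lemma}\label{lem:wreath}
Let $(A,X,c)$ be $\mu$-bounded and put $M=c\mu(\ell(A))$. Let $P$ be a $p$-subgroup of $A\wr S_n$, let $D=P\cap A^n$, and let $T$ be the image of $P$ in $S_n$. Then
\[
o(P,X^n)\le c^n\mu(\ell(D))\,Z_T(M).
\]
\end{lemma}

\begin{proof}
Let $g\in P$ have image $\sigma\in T$. Choose a set $I$ containing one point from each cycle of $\sigma$, and let $K=D\cap A^I$ consist of the elements of $D$ that are trivial outside $I$. We claim that
\begin{equation}\label{eq:coset}
\frac1{|D|}\sum_{h\in gD}\fix_{X^n}(h)\le o(K,X^I).
\end{equation}
Count the pairs $(x,k)\in X^n\times K$ with $x^{gk}=x$. The equations in the coordinates outside $I$ do not involve $k$. Going along the cycles of $\sigma$, they determine $x$ from its restriction $y\in X^I$. The remaining equations say that $k$ maps $(x^g)|_I$ to $y$, and this holds for at most $|K_y|$ elements $k$. So there are at most $\sum_y|K_y|=|K|\,o(K,X^I)$ pairs. The same count applies to every coset of $K$ in $gD$, which proves \eqref{eq:coset}.

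Let $j=n-|I|$. Since $D/K$ embeds in $A^j$, we have $\ell(D)\le\ell(K)+j\ell(A)$, and so $\mu(\ell(K))\mu(\ell(A))^j\le\mu(\ell(D))$. By Lemma \ref{lem:prod},
\[
o(K,X^I)\le c^{n-j}\mu(\ell(K))\le c^n\mu(\ell(D))M^{-j}.
\]
Now average \eqref{eq:coset} over $\sigma\in T$.
\end{proof}

Let $e=2$ if $p$ is odd and $e=3$ if $p=2$, and put $\gamma=(1+(p-1)e^{1-p})/p$. Then
\begin{equation}\label{eq:gamma}
\gamma\le\mu_p(1)\quad\text{and}\quad\gamma\le\beta_p.
\end{equation}
For $p=2$, all three numbers equal $2/3$. For odd $p$, the first inequality holds because $q_1\le2^{p-1}$ by Fermat's little theorem, and the second because $(p-1)^2\le2^{p-1}$.

\begin{proposition}\label{prop:wreath}
Let $(A,X,c)$ be $\mu$-bounded, where $\mu(1)\ge\gamma$. Suppose that a Sylow $p$-subgroup of $A$ has at least $e$ orbits on $X$. Then $(A\wr S_n,X^n,c^n)$ is $\mu$-bounded for all $n$.
\end{proposition}

\begin{proof}
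We first show by induction on $n$ that $Z_T(e)\le\gamma^{\ell(T)}$ for every $p$-subgroup $T$ of $S_n$. Let $n\ge2$ and $m=\lceil n/p\rceil<n$. After adding fixed points and conjugating, we have $T\le C_p\wr S_m$. Let $|E|=e$. Since $o(C_p,E^p)=e^p\gamma$, the triple $(C_p,E^p,e^p)$ is bounded with respect to $i\mapsto\gamma^i$, and the corresponding $M$ is $o(C_p,E^p)\ge e$. Let $D=T\cap C_p^m$. Lemma \ref{lem:wreath} and induction give
\[
Z_T(e)\le\gamma^{\ell(D)}Z_{T/D}(e)\le\gamma^{\ell(T)}.
\]

Now use the notation of Lemma \ref{lem:wreath} for the given triple. Applying $\mu$-boundedness to a Sylow $p$-subgroup of $A$ shows that $M\ge e$. Hence $Z_T(M)\le\gamma^{\ell(T)}\le\mu(\ell(T))$, and so $o(P,X^n)\le c^n\mu(\ell(D))\mu(\ell(T))\le c^n\mu(\ell(P))$.
\end{proof}

\section{\texorpdfstring{$p$}{p}-solvable groups}\label{sec:solv}

We begin with linear groups. The descriptions of Sylow subgroups that we use are due to Weir \cite{We} and to Carter and Fong \cite{CF}. They can be confirmed by comparing orders.

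\begin{proposition}\label{prop:linear}
If $V$ is a finite vector space over $\F_r$, where $r\ne p$ is prime, then $(\GL(V),V,|V|)$ is $\mu_p$-bounded.
\end{proposition}

\begin{proof}
Adding a trivial summand to $V$ does not change $o(B,V)/|V|$. So we may assume that $\dim V$ is divisible by any given integer. In each case we use Proposition \ref{prop:wreath} together with \eqref{eq:gamma}.

(1) Suppose $p$ is odd. Let $f$ be the order of $r$ modulo $p$ and let $Q=r^f$. Then $\F_Q^\times\wr S_n$ contains a Sylow $p$-subgroup of $\GL_{fn}(r)$. If $B\le\F_Q^\times$ has order $p^i>1$, then $Q\ge q_i$ and
\[
\frac{o(B,\F_Q)}{Q}=\frac1{p^i}+\frac{1-p^{-i}}{Q}\le\delta_i\le\mu_p(i).
\]
Thus $(\F_Q^\times,\F_Q,Q)$ is $\mu_p$-bounded, and there are at least two orbits, as required.

(2) Suppose $p=2$ and $r\ge5$. The group $\GL_2(r)\wr S_n$ contains a Sylow $2$-subgroup of $\GL_{2n}(r)$. A $2$-group has at least three orbits on $X=\F_r^2$, because $3$ divides $r^2-1$. So it suffices to show that $(\GL_2(r),X,r^2)$ is $\mu_2$-bounded. For $B\le\GL_2(r)$, put
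\[
\rho(B)=r^{-2}\sum_{g\in B}|\Cen{X}{g}|=r^{-2}|B|\,o(B,X).
\]
We need $\rho(B)\le2^i\mu_2(i)$ when $|B|=2^i$. The right side increases with $i$, and for $i=1,\dots,6$ it equals
\[
4/3,\quad 16/9,\quad 8/3,\quad 32/9,\quad 128/27,\quad 64/9.
\]
The bound $\rho(B)\le1+(2^i-1)/r$ settles the cases $i\le3$, $i=4$ with $r\ge7$, and $i=5$ with $r\ge11$.

If $r\equiv3\pmod4$, then $B$ is conjugate into $\Gamma\mathrm{L}_1(r^2)$, which has order $2(r^2-1)$ and two orbits. So $\rho(B)<4$. If $r\equiv1\pmod4$, then $B$ is conjugate into the monomial group, which has order $2(r-1)^2$ and three orbits. So $\rho(B)<6$. This leaves $r=5$ with $i=4,5$. Here the monomial group has order $32$ and $\rho=96/25<128/27$. A subgroup of order $16$ has $\rho\le(96-16)/25<32/9$.

(3) Suppose $p=2$ and $r=3$. Let $Y=\F_3^2$ and $A_0=\Gamma\mathrm{L}_1(9)$, a group of order $16$ with two orbits on $Y$. A nonidentity element fixes at most three vectors. So subgroups of order $1,2,4,8,16$ have at most $9,6,4,3,2$ orbits, respectively, which says that $(A_0,Y,9)$ is $\mu_2$-bounded.

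Let $A=A_0\wr C_2$. It has three orbits on $Y^2$, and $A\wr S_n$ contains a Sylow $2$-subgroup of $\GL_{4n}(3)$. So it suffices to show that $(A,Y^2,81)$ is $\mu_2$-bounded. Let $B\le A$. By Lemma \ref{lem:prod}, we may assume that $D=B\cap A_0^2$ has index $2$ in $B$. Write $|D|=2^i$, and let $K$ be the intersection of $D$ with the first factor, so that $|K|\ge2^{i-4}$. By \eqref{eq:coset},
\[
o(B,Y^2)\le\tfrac12\big(o(D,Y^2)+o(K,Y)\big).
\]
Unless $i=4$ and $K=1$, we obtain the following upper bounds, using Lemma \ref{lem:prod} for $D$.
\[
\begin{array}{c|ccccccccc}
i&0&1&2&3&4&5&6&7&8\\ \hline
o(D,Y^2)&81&54&36&27&18&12&9&6&4\\
o(K,Y)&9&9&9&9&6&6&4&3&2\\
o(B,Y^2)&45&31&22&18&12&9&6&4&3\\ \hline
81\mu_2(i+1)&54&36&27&18&12&9&6&4&3
\end{array}
\]
If $i=4$ and $K=1$, then $D$ projects onto the second factor, and hence also onto the first, since $B$ interchanges them. So $D$ has two orbits on $Y\times\{0\}$ and at most nine other orbits. Then $o(B,Y^2)\le(11+9)/2<12$.
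\end{proof}

To pass to arbitrary coprime actions, we use a device of Hartley and Turull \cite{HT}. Let a $p$-group $P$ act on a $p'$-group $N$. For each prime $r$, choose a $P$-invariant Sylow $r$-subgroup $N_r$ of $N$. Let $V(N)$ be the direct product of the $P$-composition factors of all the $N_r$. For $g\in P$, the group $\Cen{N_r}{g}$ is a Sylow $r$-subgroup of $\Cen{N}{g}$, and fixed points lift from quotients in a coprime action. Therefore
\begin{equation}\label{eq:HT}
|\Cen{N}{g}|=|\Cen{V(N)}{g}|\quad\text{for all }g\in P.
\end{equation}

\begin{proposition}\label{prop:solv}
If $G$ is $p$-solvable and $|G:\Op{p}{G}|_p=p^a$, then $d_{p'}(G)\le\mu_p(a)$.
\end{proposition}

\begin{proof}
We may assume that $\Op{p}{G}=1$. A Sylow $p$-subgroup $P$ then acts faithfully on $N=\Op{p'}{G}$ by \cite[Lemma 1.2.3]{HH}. Let $V=V(N)$. By \eqref{eq:HT}, we have $|V|=|N|$ and $o(P,V)=o(P,N)$, and $P$ acts faithfully on $V$. Since $V$ is a product of vector spaces over prime fields, Lemmas \ref{lem:basic} and \ref{lem:prod} and Proposition \ref{prop:linear} give
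\[
d_{p'}(G)\le d_{p'}(NP)\le o(P,V)/|V|\le\mu_p(a).\qedhere
\]
\end{proof}

\section{Almost simple groups}\label{sec:simple}

In this section we prove the following proposition. For odd $p$, it extends the bound $d_{p'}(S)\le1/(p-1)$ of \cite[Proposition 3.1]{S}.

\begin{proposition}\label{prop:simple}
Let $S$ be a nonabelian simple group of order divisible by $p$, and let $S\le G\le\mathrm{Aut}(S)$ with $G/S$ a $p$-group. Then $d_{p'}(G)\le\beta_p^{\,\ell(G)}$.
\end{proposition}

Write $s=\ell(S)$, $t=\ell(\Out(S))$, $\theta=1/\beta_p<p$ and $\Lambda=p^s\theta^{s+t}$. Since $d_{p'}(G)\le d_{p'}(S)$, it is enough to prove that
\begin{equation}\label{eq:suff}
d_{p'}(S)\le\beta_p^{\,s+t},\quad\text{or equivalently}\quad k_{p'}(S)\Lambda\le|S|.
\end{equation}
We do this except when $p$ is odd and is the defining characteristic of $S$. In that case we take the action of $G/S$ on the classes into account. As in \cite{S}, we go through the families one at a time.

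\begin{lemma}\label{lem:alt}
Inequality \eqref{eq:suff} holds if $S=A_n$ with $n\ge7$, if $S$ is sporadic or the Tits group, and in the cases covered by Table \ref{tab:small}.
\end{lemma}

\begin{proof}
For the sporadic groups and the Tits group, $k(S)\Lambda\le|S|$ is read off from the orders and class numbers in \cite{Atlas}. The same inequality holds in Table \ref{tab:small}, which includes $A_7$.

Let $S=A_n$ with $n\ge8$. If $p=2$, then $\Lambda=3^{s+1}/2\le3^{n-1}/2$. If $p$ is odd, then $t=0$ and $s\le(n-1)/(p-1)$, so $\Lambda\le6^{(n-1)/2}\le3^{n-1}/2$. Thus we need $k(A_n)\le n!/3^{n-1}$. This holds for $k(A_8)=14$ and $k(A_9)=18$. For $n\ge10$, it follows from $k(A_n)\le2k(S_n)$, $k(S_{10})=42$ and $k(S_{n+1})\le2k(S_n)$.
\end{proof}

From now on, $S$ is of Lie type in characteristic $r$. For odd $p$, we put $\lambda=p/(p-1)$, so that $\beta_p=\lambda/p$.

\begin{lemma}\label{lem:psl2}
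Proposition \ref{prop:simple} holds for $S=\PSL_2(q)$, where $q=r^f\ge4$.
\end{lemma}

\begin{proof}
(1) Suppose $p=r$ is odd. We may assume that $G=SB$, where $B$ is a group of field automorphisms of order $m=p^u$ dividing $f$. The $p$-regular classes of $S$ correspond to the traces in $\F_q$ up to sign. As $m$ is odd, $k_{p'}(G)=(o(B,\F_q)+1)/2$. A nonidentity element of $B$ fixes at most $q/p$ elements of $\F_q$. If $m>1$, then $q\ge p^p$, so $q/p+1\le(q+1)/(p-1)$. Hence
\[
d_{p'}(G)=\frac{o(B,\F_q)+1}{q^2-1}\le\frac1{m(q-1)}\Big(1+\frac{m-1}{p-1}\Big)\le\frac{\lambda^m}{mq}\le\beta_p^{\,f+u}.
\]

(2) Suppose $p=r=2$. Then $d_{2'}(S)=q/(q^2-1)\le\frac{16}{15}2^{-f}$, while $s=f$ and $t\le f/2$. So \eqref{eq:suff} follows from $\frac{16}{15}(3/2)^{f/2}\le(4/3)^f$.

(3) Suppose $p=2\ne r$. The case $q=5$ is covered by (2). For $q=7$ and $q=9$, inequality \eqref{eq:suff} reads $4/21\le(2/3)^4$ and $1/9\le(2/3)^5$. Let $q\ge11$ and $q\equiv\epsilon\pmod 4$ with $\epsilon=\pm1$. Write $q-\epsilon=2^sw$ and $h=(q+\epsilon)/2\ge5$. Then $|S|_{2'}=qhw$ and $k_{2'}(S)=2+(h+w)/2\le hw$, so $d_{2'}(S)\le1/q$. Since $f^3\le q$, we have $2^{s+t}\le2f(q+1)\le q^{5/3}$. As $3/2<2^{3/5}$, this gives $(3/2)^{s+t}\le q$.

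(4) Suppose $p\ne r$ is odd and $t=0$. Put $v=p^s$, so that $\Lambda\le v(v-1)$. If $q$ is odd, then $v\le(q+1)/2$ and $k(S)=(q+5)/2$. If $q$ is even, then either $v\le q-1$ and $k(S)=q+1$, or $v=q+1$ and $k_{p'}(S)=q/2+1$. In each case \eqref{eq:suff} follows.

(5) Suppose $p\ne r$ is odd and $m=p^t>1$. Write $q=q_0^m$. Then $p$ divides $q_0^2-1$ and $p^s\le m(q_0+1)$, so $\Lambda\le m^3(q_0+1)^2$. Also $|S|/k(S)\ge q^2/2$. It therefore suffices that $2m^3(q_0+1)^2\le q_0^{2m}$, which holds for $q_0\ge4$. The case $q_0=3$ cannot occur. If $q_0=2$, then $p=3$ and the inequality holds for $m\ge9$. Finally, $d_{3'}(\PSL_2(8))=5/56<2^{-3}$.
\end{proof}

\begin{lemma}\label{lem:suzuki}
Inequality \eqref{eq:suff} holds for ${}^2\mathrm{B}_2(Q)$, ${}^2\mathrm{G}_2(Q)$ and ${}^2\mathrm{F}_4(Q)$, where $Q=r^f$ with $f\ge3$ odd.
\end{lemma}

\begin{proof}
Here $|\Out(S)|=f$. Suppose first that $p=r$. Then $k_{p'}(S)$ equals $Q$, $Q$, $Q^2$, respectively, and the order formulas give $d_{p'}(S)\le2p^{-s}$, where $s=2f,3f,12f$. For $p=2$, we have $t=0$ and $2\le(4/3)^s$. For $p=3$, we have $2^{1+t}\le2f\le(3/2)^s$. This gives \eqref{eq:suff}.

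Now let $p\ne r$. The values of $|S|_{r'}$ are
\begin{gather*}
(Q-1)(Q-\sqrt{2Q}+1)(Q+\sqrt{2Q}+1),\\
(Q-1)(Q+1)(Q-\sqrt{3Q}+1)(Q+\sqrt{3Q}+1),\\
(Q-1)^2\cdot(Q+1)^2(Q^2-Q+1)\cdot(Q^2+1)^2\cdot(Q^4-Q^2+1).
\end{gather*}
In the first two lines an odd prime divides at most one factor, and $|{}^2\mathrm{G}_2(Q)|_2=8$. In the last line the four separated factors are pairwise coprime. So $p^s$ is at most $2Q$, $2Q$, $2Q^4$. The class numbers are $Q+3$, $Q+8$, $Q^2+4Q+17$. As $\Lambda\le fp^{2s}$, the product $k(S)\Lambda$ is at most $8fQ^3$, $8fQ^3$, $8fQ^{10}$. These numbers are less than $|S|$, because $16f\le Q^2$.
\end{proof}

For the remaining groups, write $S=\mathcal{G}^F/Z$, where $\mathcal G$ is simple and simply connected of rank $n\ge2$, the map $F$ is a Frobenius endomorphism for an $\F_q$-structure, $q=r^f$, and $Z=\mathbf{Z}(\mathcal G^F)$. Let $z=|Z|$, let $N$ be the number of positive roots, and let $W$ be the Weyl group. We use the following standard facts from \cite{GLS,MT}.

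First, $z\le\min(n+1,q+1)$ and $n+1\le N$. Next, $|\Out(S)|=zfg$, where $g=6$ for $\mathrm{D}_4(q)$, $g=3$ for ${}^3\mathrm{D}_4(q)$, and $g\le2$ otherwise. Finally, $|S|=q^{2N+n}\Pi/z$, where $\Pi=\prod_{i=1}^n(1-\epsilon_iq^{-d_i})$ for roots of unity $\epsilon_i$ and the degrees $d_i\ge i+1$ of $W$. Hence
\begin{equation}\label{eq:Pi}
\Pi\ge1-\frac1{q^2-q}\ge1-\frac1q .
\end{equation}

\begin{lemma}\label{lem:defining}
Proposition \ref{prop:simple} holds for these groups when $p=r$.
\end{lemma}

\begin{proof}
By Steinberg's theorems (see \cite[\S6]{St1} and \cite[\S14]{St2}), the fundamental characters of $\mathcal G$ give a bijection from the semisimple classes of $\mathcal G^F$ to
\[
X=\{x\in\overline{\F}_p^{\,n}: x_{\tau(i)}=x_i^q\text{ for all }i\},
\]
where $\tau$ is the diagram symmetry attached to $F$. This is an $\F_q$-space of dimension $n$. Multiplication by $y\in Z$ multiplies $x_i$ by $\omega_i(y)$, where $\omega_i$ is the $i$th fundamental weight. Field automorphisms act by powers of $x_i\mapsto x_i^p$, and diagram automorphisms permute the coordinates. The $p$-regular classes of $S$ correspond to the $Z$-orbits on $X$. Note that $s=fN$.

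(1) Suppose $p$ is odd. As $p\nmid z$, we may assume that $G=SB$ for a $p$-group $B$ generated by products of field and diagram automorphisms. Then $k_{p'}(G)=o(Z\rtimes B,X)$. The action of $Z\rtimes B$ is $\F_p$-linear. It is also faithful, since $B$ acts faithfully and fixes the vector $(1,\dots,1)$, which is moved by every nonidentity element of $Z$. So nonidentity elements fix at most $q^n/p$ points. With $m=z|B|$, we obtain from \eqref{eq:Pi} that
\[
d_{p'}(G)\le\frac{q^n}{m}\Big(1+\frac{m-1}p\Big)\frac{z}{q^{N+n}\Pi}\le\frac{\lambda^{m}}{q^N|B|}=\frac{\lambda^m}{|G|_p}.
\]
We have $|B|\le f$ and $z\le N$, except in type $\mathrm{D}_4$, where $|B|\le3f$, $z\le4$ and $N=12$. In all cases $m\le fN\le\ell(G)$, and we are done.

(2) Suppose $p=2$. The action of $Z$ is $\F_q$-linear, so $k_{2'}(S)\le(q^n+(z-1)q^{n-1})/z\le2q^n/z$. Thus $d_{2'}(S)\le4\cdot2^{-s}$, and \eqref{eq:suff} holds if $4(3/2)^t\le(4/3)^{fN}$. Since $2^t$ divides $2f$, this is true when $f\ge3$, when $f=2$ and $N\ge4$, and when $f=1$ and $N\ge7$. The simple groups left over are $\PSL_3(2)\cong\PSL_2(7)$, $\PSL_4(2)\cong A_8$, $\PSU_4(2)$, $\PSL_3(4)$ and $\PSU_3(4)$. They are covered by Lemmas \ref{lem:alt} and \ref{lem:psl2}.
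\end{proof}

\begin{lemma}\label{lem:cross}
Inequality \eqref{eq:suff} holds for these groups when $p\ne r$.
\end{lemma}

\begin{proof}
A Sylow $p$-subgroup of $\mathcal G^F$ normalizes an $F$-stable maximal torus \cite[II.5.19]{SS}, and such a torus has at most $(q+1)^n$ rational points. So $z_pp^s\le(q+1)^n|W|_p$. Since $p^t=(zfg)_p$ and $\theta<p$, it follows that
\begin{equation}\label{eq:Lambda}
\Lambda\le fw(q+1)^{2n},\quad\text{where } w=(p\theta)^{\ell(W)}\theta^{\log_pg_p}.
\end{equation}

(1) Suppose $S$ is $\PSL_3(q)$ or $\PSU_3(q)$. Then $w\le6$, and $zk(S)\le q^2+q+12$ by \cite{SF}. So it suffices that
\[
6f(q+1)^4(q^2+q+12)\le q^3(q^2-1)(q^3-1).
\]
This holds for $q\ge5$. The groups with $q=3,4$ are in Table \ref{tab:small}, and $\PSL_3(2)\cong\PSL_2(7)$.

(2) In the other cases we use the bound $k(\mathcal G^F)\le27.2\,q^n$ of Fulman and Guralnick \cite[Theorem 1.1]{FG}. By \eqref{eq:Pi} and \eqref{eq:Lambda}, it suffices that
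\begin{equation}\label{eq:cross}
27.2\,zfw\,(q+1)^{2n}\le q^{2N}\Big(1-\frac1{q^2-q}\Big).
\end{equation}
Let $h=2N/n$ be the Coxeter number. For $h\le6$, Table \ref{tab:cross} gives the bounds for $w$ and the values of $q$ at which \eqref{eq:cross} can fail. Each simple group arising from these values is $A_8$ or is listed in Table \ref{tab:small}.

Let $h\ge7$. Then $n\ge4$, and $n=6$ if $h=7$. By Minkowski's bound, a finite subgroup $L$ of $\GL_n(\mathbb Q)$ has $\ell(L)\le np/(p-1)^2$. Applying this to $W$ extended by the diagram symmetries gives $w\le4^n$ for odd $p$ and $w\le9^n$ for $p=2$. Thus \eqref{eq:cross} follows from
\[
54.4\,(n+1)f\le\Big(\frac{q^h}{c(q+1)^2}\Big)^n,
\]
where $c=4$ if $q=2$ and $c=9$ otherwise. For $q=2$, the base on the right is $32/9$ if $h=7$ and at least $64/9$ if $h\ge8$. For $q\ge3$, it is at least $q^5/16\ge15f$. The inequality holds in each case.
\end{proof}

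The simple groups $\mathrm{Sp}_4(2)'\cong A_6$, $\mathrm{G}_2(2)'$ and ${}^2\mathrm{G}_2(3)'$ have been treated as $\PSL_2(9)$, $\PSU_3(3)$ and $\PSL_2(8)$, and $A_5$ as $\PSL_2(4)$. So Lemmas \ref{lem:alt}--\ref{lem:cross} prove Proposition \ref{prop:simple}.

\section{The main bound and its consequences}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\Op{p}{R}=\Op{p}{G}$, Lemma \ref{lem:basic}(1) and Proposition \ref{prop:solv} give $d_{p'}(G)\le\mu_p(a)\,d_{p'}(G/R)$. So we may assume that $R=1$. The socle of $G$ is then $N=\prod_iS_i^{n_i}$, where the $S_i$ are pairwise nonisomorphic nonabelian simple groups of order divisible by $p$, and $\Cen{G}{N}=1$. By Lemma \ref{lem:basic}(3), we may assume that $G/N$ is a $p$-group.

Let $\mu(j)=\beta_p^{\,j}$. By Proposition \ref{prop:simple} and Lemma \ref{lem:basic}(4), the triple
\[
\big(\Out(S_i),\ \Cl_{p'}(S_i),\ |S_i|_{p'}\beta_p^{\,\ell(S_i)}\big)
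\]
is $\mu$-bounded. By Burnside's theorem, $|S_i|$ has two prime divisors other than $p$, so $\Out(S_i)$ has at least three orbits on $\Cl_{p'}(S_i)$. Now $\Out(N)$ is the direct product of the wreath products of $\Out(S_i)$ with the symmetric group of degree $n_i$, acting naturally on $\Cl_{p'}(N)=\prod_i\Cl_{p'}(S_i)^{n_i}$. Proposition \ref{prop:wreath}, inequality \eqref{eq:gamma} and Lemma \ref{lem:prod} therefore yield
\[
k_{p'}(G)=o(G/N,\Cl_{p'}(N))\le|N|_{p'}\,\beta_p^{\,\ell(N)+\ell(G/N)}=|G|_{p'}\,\beta_p^{\,b}.
\]
This proves the inequality.

For $p\le3$, we have $\beta_p=\mu_p(1)$, so $\mu_p(a)\beta_p^{\,b}\le\mu_p(a+b)$. The examples after the statement of the theorem have no nontrivial normal $p$-subgroup. They attain the stated maxima because $d_{p'}$ is multiplicative on direct products, $d_{p'}(\PSL_2(p))=1/(p-1)$ for $p\ge5$, $d_{3'}(A_4)=1/2$, $d_{2'}(S_3)=2/3$ and $d_{2'}(S_3\wr C_2)=1/3$.
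\end{proof}

We turn to the structure theorem for odd primes.

\begin{proof}[Proof of Theorem \ref{thm:odd}]
(1) Let $H=\mathbf{O}^{p'}(G/\Op{p}{G})$, and assume that $H\ne1$. Then $\Op{p}{H}=1$ and $d_{p'}(H)>1/(p-1)$. Since $\mu_p(2)\le4/(p+1)^2<1/(p-1)$, Theorem \ref{thm:main} shows that $H$ is $p$-solvable with a Sylow $p$-subgroup $P$ of order $p$. As $H$ is the normal closure of $P$, we have $H=N\rtimes P$ for a $p'$-group $N=[N,P]$. Let $m=|N:\Cen{N}{P}|$. Then
\begin{equation}\label{eq:m}
\frac1{p-1}<d_{p'}(H)\le\frac{o(P,N)}{|N|}=\frac1p\Big(1+\frac{p-1}m\Big),
\end{equation}
so $m<(p-1)^2$.

By \eqref{eq:HT}, $m$ is the product of the orders of the nontrivial $P$-composition factors of $V(N)$. Each of these orders is congruent to $1$ modulo $p$. So there is exactly one such factor, say in $N_r$. Then $P$ centralizes all the other chosen Sylow subgroups, so $N=\Cen{N}{P}N_r$ and $N=[N,P]\le N_r$. The module $N/\Phi(N)$ has no trivial composition factor. Hence it is irreducible of order $m$, and $P$ centralizes $\Phi(N)$. It follows that $\Phi(N)$ is central in $H$.

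Suppose that $\Phi(N)\ne1$. Passing to a quotient, we may assume that $|\Phi(N)|=r$. The group $N$ is nonabelian, since $N=[N,P]$ and $\Cen{N}{P}\ne1$. By irreducibility it is extraspecial, and so $m$ is a square. It has $r$ central classes, fixed by $P$, and $m-1$ further classes, permuted semiregularly by $P$. Therefore
\[
\frac1p<d_{p'}(H)=\frac1m+\frac{m-1}{rpm}<\frac1m+\frac1{2p}.
\]
So $m<2p$, which forces $m=p+1$. As $m$ is a square, $p=3$ and $m=4$. This contradicts $m<(p-1)^2$. Thus $\Phi(N)=1$, and $H$ has the stated form. Conversely, for such a Frobenius group the second inequality in \eqref{eq:m} is an equality, so $d_{p'}(H)>1/(p-1)$.

(2) If $G$ has $p$-length $2$, then $H\ne1$ in (1), so $q_1\le m<(p-1)^2$. Conversely, if $q_1<(p-1)^2$, then $C_p\wr\Gamma_1$ has $p$-length $2$ and $d_{p'}=\delta_1>1/(p-1)$.

(3) Suppose that $S$ is a nonabelian composition factor of $G$. Then $d_{3'}(S)>1/5$, so $|S|_3\le9$ by Theorem \ref{thm:main}. Hence $d(S)>1/45$, and $|S|<2025$ by \eqref{eq:GR}. So $S=\PSL_2(q)$ with $q\in\{5,7,8,9,11,13\}$. But $d_{3'}(A_5)=1/5$, and for the other five groups $k(S)/|S|_{3'}$ is $6/56$, $9/56$, $7/40$, $8/220$ and $9/364$. This is a contradiction.
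\end{proof}

For $p=2$, the main bound reduces the problem to groups with a Sylow $2$-subgroup of order at most $16$.

\begin{proof}[Proof of Theorem \ref{thm:even}]
The second statement follows from the first and the solvability criterion in \cite[Theorem 1.2]{S}. Suppose that the first is false. After factoring out $\Op{2}{G}$, we have a solvable group $G$ of $2$-length at least $2$ with $\Op{2}{G}=1$ and $d_{2'}(G)>4/27=\mu_2(5)$. By Theorem \ref{thm:main}, $|G|_2\le16$.

Let $O=\Op{2'}{G}$ and $N=\Op{2',2}{G}$, and let $Q$ be a Sylow $2$-subgroup of $N$. By \cite[Lemmas 1.2.3 and 1.2.5]{HH}, $Q$ acts faithfully on $O$, and $G/N$ acts faithfully on the Frattini quotient of $N/O\cong Q$. As $G/N$ has even order, $|Q|\le8$. So $G/N$ is a solvable subgroup of $\GL_3(2)$ of even order with no nontrivial normal $2$-subgroup, which means that $G/N\cong S_3$. In particular $Q$ has an automorphism of order $3$, so it is quaternion or elementary abelian.

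(1) Suppose $Q\cong Q_8$. The involution of $Q$ acts as $-1$ on some $Q$-composition factor of $V(O)$. This factor is faithful, so it has order at least $9$. By \eqref{eq:HT}, $|\Cen{O}{g}|\le|O|/9$ for all $1\ne g\in Q$. Hence $d_{2'}(N)\le(1+7/9)/8=2/9$, and $d_{2'}(G)\le\frac29\,d_{2'}(S_3)=4/27$, a contradiction.

(2) Suppose $Q$ is elementary abelian. The preimage in $G/O$ of the subgroup of order $3$ in $G/N$ is $A_4$ or $A_4\times C_2$. So there is $L\nrm G$ with $L/O\cong A_4$. Let $E$ be a Sylow $2$-subgroup of $L$, and put $U=OE$. Then $E$ acts nontrivially on some chief factor $W$ of $L$ inside $O$, which we view as a vector space over a prime field of odd order.

The three involutions of $E$ are conjugate in $\mathbf{N}_L(E)$, so the three nontrivial eigenspaces of $E$ on $W$ have the same positive dimension. Thus $\Cen{W}{E}$ has codimension at least $3$, and the fixed space of each involution has codimension at least $2$. If $g\in L\setminus U$, then $g$ and a suitable conjugate generate $L$ modulo $O$, so they generate a subgroup containing a conjugate of $E$. Hence $\Cen{W}{g}$ also has codimension at least $2$. It follows that $|\Cen{O}{g}|\le|O|/9$ whenever $1\ne g\in E$ or $g\in L\setminus U$.

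In particular, $k_{2'}(U)\le o(E,O)\le|O|/3$. Let $f$ be the number of $L$-invariant $U$-orbits on $O$. This is the average of $|\Cen{O}{g}|$ over a nontrivial coset of $U$ in $L$, so $f\le|O|/9$. By Brauer's permutation lemma, $f$ is also the number of $L$-invariant irreducible $2$-Brauer characters of $U$. Each of these has three extensions to $L$, and the others fuse in threes. Therefore
\[
k_{2'}(L)=3f+\frac{k_{2'}(U)-f}{3}\le\frac{11}{27}|O|.
\]
So $d_{2'}(G)\le d_{2'}(L)\le11/81<4/27$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
(1) For odd $p$, we have $\beta_p\le2/(p+1)\le p^{-1/2}$. For $p=2$, we have $\mu_2(n)\le3^{-n/3}\le2^{-n/2}$. So Theorem \ref{thm:main} gives $d\le|H|_p^{-1/2}$. By Lemma \ref{lem:basic},
\[
d\ge d(H)\ge k_{p'}(H)/|H|=d/|H|_p\ge d^3.
\]
The last assertion now follows from \eqref{eq:GR}.

(2) The group $H$ has $p$-length at least $k-1$. The $p$-length of a $p$-solvable group is at most the derived length of a Sylow $p$-subgroup, by Hall and Higman \cite[Theorem A]{HH} for odd $p$ and by Bryukhanova \cite{Br} for $p=2$. So a Sylow $p$-subgroup $P$ of $H$ has $P^{(k-2)}\ne1$. By a theorem of P.~Hall (see \cite[III.7]{Hu}), $P^{(i)}\ne1$ implies that $|P|\ge p^{2^i+i}$. Now apply Proposition \ref{prop:solv}.
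\end{proof}

\section{Calculations}\label{sec:calc}

\subsection{Small simple groups}
The last column of Table \ref{tab:small} is an upper bound for $\Lambda=p^s\theta^{s+t}$ over the primes $p$ dividing $|S|$. For the groups marked with an asterisk, the defining characteristic is excluded, since it is handled by Lemma \ref{lem:defining}(1). The data are from \cite{Atlas}, except that for $\PSp_4(7)$ we use the bound $k(S)\le27.2q^2$. In every row, $k(S)\Lambda\le|S|$.

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|l|c|c|c}
\hline
$S$&$|S|$&$k(S)$&$|\Out(S)|$&$\Lambda\le$\\ \hline
$A_7$&$2^3\cdot3^2\cdot5\cdot7=2520$&9&2&42\\
$\PSL_3(3)^*$&$2^4\cdot3^3\cdot13=5616$&12&2&156\\
$\PSU_3(3)^*$&$2^5\cdot3^3\cdot7=6048$&14&2&365\\
$\PSL_3(4)$&$2^6\cdot3^2\cdot5\cdot7=20160$&10&12&1641\\
$\PSU_3(4)$&$2^6\cdot3\cdot5^2\cdot13=62400$&22&4&1641\\
$\PSU_4(2)\cong\PSp_4(3)$&$2^6\cdot3^4\cdot5=25920$&20&2&1296\\
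$\PSL_4(3)^*$&$2^7\cdot3^6\cdot5\cdot13=6065280$&29&4&4921\\
$\PSU_4(3)^*$&$2^7\cdot3^6\cdot5\cdot7=3265920$&20&8&7382\\
$\PSp_4(5)^*$&$2^6\cdot3^2\cdot5^4\cdot13=4680000$&34&2&1094\\
$\PSp_4(7)^*$&$2^8\cdot3^2\cdot5^2\cdot7^4=138297600$&$\le1332$&2&9842\\
$\PSL_5(2)$&$2^{10}\cdot3^2\cdot5\cdot7\cdot31=9999360$&27&2&88574\\
$\PSU_5(2)$&$2^{10}\cdot3^5\cdot5\cdot11=13685760$&47&2&88574\\ \hline
\end{tabular}
\smallskip
\caption{The groups treated individually.}\label{tab:small}
\end{table}

\subsection{Groups of small Coxeter number}
Table \ref{tab:cross} supports Lemma \ref{lem:cross}(2). Each row includes the twisted forms other than the Suzuki and Ree groups, and the bounds for $w$ are valid for all $p\ne r$. In every row $2N-2n\ge4$, while $z$ and $w$ are bounded and $f\le\log_2q$. So only small values of $q$ need to be substituted into \eqref{eq:cross}. The closest cases in which it holds are $\mathrm{B}_3(2)$, where it reads $118972.8\le131072$, and $\mathrm{A}_3(5)$, where the left side is less than $2.06\cdot10^8$ and the right side exceeds $2.31\cdot10^8$.

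\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|c|c|c|c|c}
\hline
Type&$N$&$|W|$&$w\le$ ($q$ even)&$w\le$ ($q$ odd)&Exceptional $q$\\ \hline
$\mathrm{B}_2$&4&8&1&27&$2,3,5,7$\\
$\mathrm{G}_2$&6&12&6&13.5&$2$\\
$\mathrm{A}_3$&6&24&6&40.5&$2,3$\\
$\mathrm{B}_3,\mathrm{C}_3$&9&48&6&81&none\\
$\mathrm{A}_4$&10&120&20&40.5&$2$\\
$\mathrm{D}_4$&12&192&12&1093.5&none\\
$\mathrm{A}_5$&15&720&36&121.5&none\\ \hline
\end{tabular}
\smallskip
\caption{Inequality \eqref{eq:cross} for $4\le h\le6$.}\label{tab:cross}
\end{table}

\end{document}
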